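# Sharp Bounds on the Factorisation Approximation in the BBGKY Chain for Level Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy levels of a perturbed quantum system move like the particles of the classical Pechukas gas. Qureshi, Zhong, Betouras and Zagoskin proposed to close the Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) chain of this gas by factorisation, and inferred an error $O(1/N)$ from normalisation constants, where $N$ is the number of levels. We bound the error generated by the exact dynamics, starting from factorised data with Gaussian couplings of size $g/N$. For every fixed $g>0$, the couplings among $s$ levels remain independent of each other and of the positions and velocities, up to a relative entropy of exact order $s^2/N$. This holds for all $2\le s\le N$ and does not deteriorate as the perturbation parameter grows. The positions factorise with error $O(s^2/N)$ at any coupling. For regular data, the full distribution, velocities included, stays within relative entropy $O(gs)$ of a freely streaming product. Free streaming is the large-$N$ limit if and only if $g\to0$. Hence the mean field equation fails at fixed $g$, although positions and couplings factorise.

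## I. Introduction

Large quantum systems driven by an external parameter are hard to simulate, and reduced statistical descriptions of them are of interest, in particular for adiabatic quantum computing [1]. Consider the Hamiltonian

$$H(\lambda)=H_0+\lambda V \tag{1}$$

with $N\ge2$ levels. Pechukas [2] and Yukawa [3] showed that its eigenvalues form a one-dimensional classical gas, with $\lambda$ as time and with pair couplings that are themselves dynamical variables. The equilibrium theory of this gas is closely related to random matrix theory [4].

Qureshi, Zhong, Betouras and Zagoskin [5] proposed a non-equilibrium theory. They wrote a BBGKY chain, approximated the $s$-particle distribution by a product of one-particle and coupling distributions, and obtained a mean field equation. Their $O(1/N)$ error estimate compares the combinatorial prefactors of the distributions. It does not control the correlations created by the motion. Subsequent work has concentrated on the evolution of the quantum state [6].

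Existing results for other gases do not supply this control. The mean field theorems of Refs. [7,8] assume bounded or smooth forces, while the Pechukas force has an inverse cube singularity and $N(N-1)/2$ evolving coefficients. Generalised hydrodynamics has been developed for Calogero particles with a fixed coupling [9–11] and proved for the Toda lattice at low density [12]. It describes the transport of conserved densities, and not the joint law of particles and couplings.

Here we prove what are, to our knowledge, the first rigorous factorisation bounds for the Pechukas gas, together with matching lower bounds. The main observation is that the flow conserves both phase volume and the Gaussian weight of the couplings, which is familiar from Yukawa's ensemble [3]. The couplings can therefore lose only as much entropy as the $N$ particles gain. This amount is $O(N)$, and it is shared among order $N^2$ couplings. We borrow the relative entropy method from Yau [13] and Jabin and Wang [7], an averaging argument from Han and Shearer [14], and a concentration argument from Guntuboyina and Leeb [15].

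Section II recalls the Pechukas equations, and Sec. III defines the distributions and the measure of error. Section IV gives the bounds at arbitrary coupling. Section V treats weak coupling and the mean field equation, and Sec. VI concludes. The longer derivations are in the Appendices.

## II. Pechukas Equations

We treat real symmetric and complex Hermitian Hamiltonians together. Let $H(\lambda)|m\rangle=x_m|m\rangle$, with phases fixed by $\langle m|\partial_\lambda m\rangle=0$. Put

$$v_m=\langle m|V|m\rangle,\qquad l_{mn}=(x_m-x_n)\langle m|V|n\rangle=-l_{nm}^* .$$

While the spectrum is simple, these variables obey [2–4]

$$
\begin{gathered}
\dot x_m=v_m,\qquad \dot v_m=2\sum_{n\ne m}\frac{|l_{mn}|^2}{(x_m-x_n)^3},\\
\dot l_{mn}=\sum_{k\ne m,n}l_{mk}l_{kn}\left(\frac1{(x_m-x_k)^2}-\frac1{(x_k-x_n)^2}\right).
\end{gathered}\tag{2}
$$

The phase space coordinates are $z_m=(x_m,v_m)$ and the real or complex couplings $l_{mn}$, $m<n$. Every initial point with distinct positions arises from a Hamiltonian (1), namely

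$$H_0=\mathrm{diag}(x_m(0)),\qquad V_{mm}=v_m(0),\qquad V_{mn}=\frac{l_{mn}(0)}{x_m(0)-x_n(0)}. \tag{3}$$

We use three properties of the flow.

*Phase volume is conserved.* Matrices with a repeated eigenvalue form an algebraic set of codimension at least two [16]. For fixed simple $H_0$, the matrices $V$ for which $H_0+\lambda V$ meets this set at some real $\lambda$ therefore form a null set. So almost every trajectory exists for all $\lambda$. No component of the vector field (2) depends on its own coordinate, so the flow preserves Lebesgue measure.

*The sum $\sum|l_{mn}|^2$ is conserved.* Indeed, $l_{mn}=\langle m|[H_0,V]|n\rangle$ are the matrix elements of a fixed operator.

*The size of $H_0$ constrains the motion.* Define

$$y_m=x_m-\lambda v_m,\qquad \xi_m=\sum_{n\ne m}\frac{|l_{mn}|^2}{(x_m-x_n)^2}.$$

In the state $|m\rangle$, the operator $V$ has mean $v_m$ and variance $\xi_m$, and $H_0=H(\lambda)-\lambda V$ has mean $y_m$ and variance $\lambda^2\xi_m$. If $\|H_0\|\le R$ and $\lambda\neq0$, then

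$$|y_m|\le R,\qquad \xi_m\le \frac{R^2}{\lambda^2},\qquad |l_{mn}|\le \frac{R\,|x_m-x_n|}{|\lambda|}. \tag{4}$$

By Weyl's inequality and the first bound in (4), the eigenvalues $p_m$ of $V$ can be numbered so that

$$|x_m-\lambda p_m|\le R,\qquad |v_m-p_m|\le 2R/|\lambda|. \tag{5}$$

## III. BBGKY Hierarchy and Factorisation Approximation

Call a probability density $f(x,v)$ *admissible* if it is bounded, vanishes outside a strip $|x|\le R$, and satisfies

$$B:=\sup_x\int f\,dv<\infty,\qquad M:=\int|v|f\,dx\,dv<\infty .$$

These conditions imply $\int f|\log f|<\infty$. Let $\zeta$ be a centred real or circular complex Gaussian variable with $\mathbb E|\zeta|^2=1$. Let $h$ be the density of $\sigma\zeta$, and put

$$h_s=\prod_{m<n\le s}h(l_{mn}),\qquad g=N\sigma .$$

Throughout, the initial distribution is

$$F_N(0)=f^{\otimes N}h_N \tag{6}$$

with $f$ admissible. Level spacings are of order $1/N$, so $g$ measures the matrix elements of $V$ between neighbouring levels. It may depend on $N$ in any way.

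Let $F_N$ be the distribution at parameter $\lambda$. It is invariant under relabelling of the particles. Let $F_s$ be its marginal on $z_1,\dots,z_s$ and the couplings among these particles, and let $P_s$ be its marginal on $z_1,\dots,z_s$ alone. All are normalised to one. The $F_s$ are the unknowns of the BBGKY chain, which results from integrating the Liouville equation. We work with the exact solution of that equation and make no truncation.

The approximation $F_s\approx F_1^{\otimes s}h_s$ consists of two statements: $F_s\approx P_sh_s$ and $P_s\approx F_1^{\otimes s}$. Reference [5] measures its accuracy by the pointwise ratio $(F_1F_1h-F_2)/F_2$. This ratio cannot be bounded. By (4), $F_2$ vanishes where $|l_{12}|>R|x_1-x_2|/|\lambda|$, whereas $F_1F_1h$ gives that region positive mass.

We use instead the relative entropy $D(F\|G)=\int F\log(F/G)$, and define

$$\mathcal E_s=D(F_s\,\|\,P_sh_s).$$

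For any one-particle density $q$, the chain rule gives

$$D(F_s\|q^{\otimes s}h_s)=D(P_s\|q^{\otimes s})+\mathcal E_s . \tag{7}$$

We also use two standard facts [17]: Pinsker's inequality $\|F-G\|_1^2\le2D(F\|G)$, and the entropy inequality

$$\int ZF\le D(F\|G)+\log\int e^{Z}G \qquad (Z\text{ bounded}). \tag{8}$$

**Lemma 1.** *The ratios $\mathcal E_s/(s(s-1))$, for $s\geq 2$, and $D(P_s\|q^{\otimes s})/s$ are nondecreasing in $s$.*

*Proof.* This is the argument of Ref. [14]. Let $s\le r$, and order the pairs $e\subset\{1,\dots,r\}$. Let $d_e$ be the mean relative entropy, with respect to $h$, of the law of $l_e$ given $z_1,\dots,z_r$ and all earlier couplings. The chain rule gives $\mathcal E_r=\sum_ed_e$.

Now apply the chain rule within a subset $S$ of size $s$. Each term is conditioned on fewer variables, which by convexity cannot increase it. Hence $\mathcal E_s\le\sum_{e\subset S}d_e$. Averaging over $S$ gives $\mathcal E_s\le\frac{s(s-1)}{r(r-1)}\mathcal E_r$. The same argument with particles in place of pairs proves the second claim. ∎

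**Lemma 2.** *Let $q$ be a bounded probability density that is positive on $|x|\le R$. Put $q_\lambda(x,v)=q(x-\lambda v,v)$ and $G_\lambda=q_\lambda^{\otimes N}h_N$. Then*

$$D(F_N\|G_\lambda)=N\int f\log f-\mathbb E\sum_m\log q(y_m,v_m), \tag{9}$$

*where $y_m$ and $v_m$ are taken at parameter $\lambda$.*

*Proof.* Phase volume is conserved, so $F_N$ is constant along trajectories. So is $h_N$, which depends only on $\sum|l_{mn}|^2$. Along a trajectory the factors $h_N$ therefore cancel, and

$$\frac{F_N}{G_\lambda}=\prod_m\frac{f(z_m(0))}{q(y_m,v_m)} .$$

Take the logarithm and average. ∎

The right side of (9) is a sum over only $N$ particles, although the left side controls all the couplings.

## IV. Accuracy of the Factorisation Approximation

For $\lambda\ne0$ set

$$a=M+2\pi Bg+2R/|\lambda| .$$

**Theorem 1.** *For every admissible $f$, every $g>0$ and $\lambda\ne0$, and all $2\le s\le N$,*

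$$\frac{s(s-1)}{4(N-1)}\;\mathbb P\!\left(|\zeta|>\frac{27Ra}{g}\right)\le\ \mathcal E_s\ \le\frac{s(s-1)}{N-1}\,\log\big(52\,Ra\|f\|_\infty\big). \tag{10}$$

For fixed $g$ and $\lambda_0>0$, the error is thus of exact order $s^2/N$, uniformly in $|\lambda|\ge\lambda_0$. It tends to zero if and only if $s=o(\sqrt N)$. If the couplings are not scaled at all, so that $g\propto N$, the upper bound is still $O(s^2\log N/N)$.

The proof uses two elementary estimates derived in Appendix A. For every $t>0$,

$$\mathbb E\,\mathrm{Tr}\log(1+V^2/t^2)\le Na/t,\qquad \mathbb E\,\#\{m:|p_m|>t\}\le Na/t . \tag{11}$$

*Proof of the upper bound.* In Lemma 2 take

$$q(y,v)=\frac{\mathbf 1_{|y|\le R}}{2\pi Ra\,(1+v^2/a^2)} .$$

By (4), every $y_m$ lies in the strip. By (5), $|v_m|\le|p_m|+a$, and so $1+v_m^2/a^2\le3(1+p_m^2/a^2)$. Equations (9) and (11) give

$$D(F_N\|G_\lambda)\le N\big[\log\|f\|_\infty+\log(2\pi Ra)+\log3+1\big]\le N\log\big(52Ra\|f\|_\infty\big).$$

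By (7), this also bounds $\mathcal E_N$. Lemma 1 gives the upper bound in (10).

*Proof of the lower bound.* A law supported in a set $A$ has relative entropy at least $-\log h(A)\ge1-h(A)$ with respect to $h$. Apply this to the law of $l_{12}$ given $z_1,z_2$, whose support is restricted by (4). For every $d>0$ we obtain

$$\mathcal E_2\ge\mathbb P(|x_1-x_2|\le d)\;\mathbb P(\sigma|\zeta|>Rd/|\lambda|). \tag{12}$$

Let $I$ be the interval $|x|\le\frac92a|\lambda|$. Since $R\le a|\lambda|/2$, Eq. (5) shows that $|p_m|\le4a$ implies $x_m\in I$. By (11),

$$\mathbb P(x_1\in I)\ge3/4 . \tag{13}$$

Divide $I$ into $J$ equal cells. Let $Y$ be the number of levels in $I$ minus the number of occupied cells. At least $Y$ pairs of levels share a cell, so

$$\mathbb P\big(|x_1-x_2|\le9a|\lambda|/J\big)\ge\frac{2\,\mathbb EY}{N(N-1)} .$$

With (12) and Lemma 1 this gives

$$\mathcal E_s\ge\frac{s(s-1)}{N(N-1)}\;\mathbb EY\;\,\mathbb P\!\left(|\zeta|>\frac{9RaN}{gJ}\right). \tag{14}$$

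Choose $J=\lfloor N/2\rfloor\ge N/3$. Then $\mathbb EY\ge3N/4-J\ge N/4$, which proves (10). ∎

The positions also factorise, with no restriction on $g$ or $\lambda$.

**Proposition 1.** *Let $\varphi_1,\dots,\varphi_s$ be real functions on $\mathbb R$, each with supremum norm and total variation at most one. Then*

$$\left|\mathbb E\prod_{j=1}^s\varphi_j(x_j)-\prod_{j=1}^s\mathbb E\varphi_j(x_j)\right|\le\frac{5s(s-1)}{4N}. \tag{15}$$

*Proof.* We follow the method of Ref. [15]. Put $L_j=N^{-1}\mathrm{Tr}\,\varphi_j(H(\lambda))$. Among $s$ independent uniform labels, a repetition has probability at most $s(s-1)/2N$. Hence $\mathbb E\prod\varphi_j(x_j)$ and $\mathbb E\prod L_j$ differ by at most $s(s-1)/N$.

The initial data consist of $N$ independent blocks $(z_m,(l_{nm})_{n<m})$. By (3), resampling block $m$ changes only row and column $m$ of $H(\lambda)$. The old and new spectra interlace with that of the same minor, so each $L_j$ changes by at most $1/N$.

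The Efron–Stein inequality [17] bounds a variance by half the sum of the mean squared changes under resampling. A product of $r$ of the $L_j$ therefore has variance at most $r^2/2N$. Telescoping gives

$$\Big|\mathbb E\prod_j L_j-\prod_j\mathbb EL_j\Big|\le\sum_{j<s}|\mathrm{Cov}(L_j,L_{j+1}\cdots L_s)|\le\sum_{j<s}\frac{s-j}{2N}=\frac{s(s-1)}{4N}.\qquad∎$$

To combine the two results, let $\chi$ be any function of the couplings among the $s$ particles, with $|\chi|\le1$. Pinsker's inequality gives

$$\left|\mathbb E\Big[\chi\prod_j\varphi_j(x_j)\Big]-\Big(\int\chi h_s\Big)\prod_j\mathbb E\varphi_j(x_j)\right|\le\sqrt{2\mathcal E_s}+\frac{5s(s-1)}{4N}. \tag{16}$$

## V. A Weakly Coupled Gas and the Mean Field Equation

We now include the velocities. Call a probability density *regular* if it has the form

$$q(x,v)=e^{-\Phi(x,v)}(1+v^2)^{-\kappa}\,\mathbf 1_{|x|\le R},\qquad\kappa>1,$$

where $\Phi$ is real and

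$$\Phi(w)=\int e^{ik\cdot w}\mu(dk),\qquad\|\Phi\|_*:=\int(1+|k|^2)\,|\mu|(dk)<\infty .$$

For example, $\Phi$ may be a constant plus any smooth function of compact support. Regular densities are admissible. As before, $f_\lambda(x,v)=f(x-\lambda v,v)$, which solves the free streaming equation $\partial_\lambda f_\lambda+v\,\partial_xf_\lambda=0$.

**Theorem 2.** *Let $f$ be regular and $\lambda_0>0$. There are constants $c,C>0$, depending only on $f$ and $\lambda_0$, such that for all $N$, $g>0$, $|\lambda|\ge\lambda_0$ and $1\le s\le N$,*

$$D\big(F_s\,\|\,f_\lambda^{\otimes s}h_s\big)\le C\,g\,s . \tag{17}$$

*If $g\le1$ and $s\ge2$, then also*

$$c\,g\,\frac{s^2}{N}\le\mathcal E_s\le C\,g\,\frac{s^2}{N}. \tag{18}$$

The upper bounds are proved in Appendix B and the lower bound in Appendix C. By (7) and (18), the estimate (17) has the optimal order at $s=N$ when $g\le 1$. The proof bounds the entropy by a truncated potential energy, and then bounds that energy by the entropy at the same value of $\lambda$. Nothing is integrated over $\lambda$, which is why the constants do not grow.

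The next theorem applies to all admissible data, including Maxwellian velocities, and locates the threshold exactly. It is proved in Appendix D.

**Theorem 3.** *Let $f$ be admissible and $g=g_N$, and let $N\to\infty$.*

*(i) If $g_N\to0$, then $\|F_s-f_\lambda^{\otimes s}h_s\|_1\to0$ for every fixed $s$, uniformly in $|\lambda|\ge\lambda_0>0$.*

*(ii) If $g_N\not\to0$, then for every $\lambda\ne0$ the law of $x_1$ fails to converge weakly to the position marginal of $f_\lambda$. If $g_N\to\infty$, these laws are not tight.*

Inserting the factorised $F_2$ into the first link of the chain, as proposed in Ref. [5], leads formally to a Vlasov equation with force

$$2(N-1)\sigma^2\int\frac{F_1(x',v')}{(x-x')^3}\,dx'\,dv' .$$

The integral diverges at $x'=x$. If it is given a finite meaning independent of $N$, the force is of order $g^2/N$, and the equation predicts free streaming whenever $g\ll\sqrt N$. By Theorem 3, this prediction is correct only for $g\to0$. At $g=\sqrt N$, where the mean force would be of order one, a positive fraction of the levels escapes to infinity.

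This does not contradict (16), which concerns bounded observables. The force is dominated by pairs at distance of order $1/N$. These are a fraction of order $1/N$ of all pairs, and by (12) they do not factorise.

## VI. Discussion and Conclusions

For factorised initial data with Gaussian couplings, the $1/N$ scaling proposed in Ref. [5] is false as a pointwise relative error. It is true and optimal for the couplings in relative entropy, and true for the positions when tested against functions of bounded variation. At weak coupling the whole distribution factorises. For regular data the coupling error then has exact order $gs^2/N$.

The proof also constrains the eigenstates. The off-diagonal entries in (3) decay as the inverse distance, as in critical power-law band matrices [18], where resonance counting produces the parameter $g\log N$. Our bounds contain no such logarithm. For regular $f$, Eqs. (4), (B6) and (B7) show that the variance of $H_0$ in an eigenstate of $H(\lambda)$ is on average at most $Cg$, uniformly in $N$ and $|\lambda|\ge\lambda_0$.

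Three limitations remain. The entropy bounds require Gaussian $h$. Their constants deteriorate as $\lambda\to0$. Finally, at fixed $g$ we have not shown that the velocities of different levels become independent as $N\to\infty$; Eq. (17) only bounds their dependence by $O(g)$ per particle.

## Appendix A: Estimates on the Initial Data

Let $x$ have a density bounded by $B$, let $l=\sigma\zeta$ be independent of $x$, and fix $x'$. For $\psi\ge0$, the substitution $x-x'=|l|u$ and the bound $\mathbb E|l|\le\sigma$ give

$$\mathbb E\,\psi\!\left(\frac{|l|^2}{(x-x')^2}\right)\le B\sigma\int_{\mathbb R}\psi(u^{-2})\,du . \tag{A1}$$

The integral equals $2\pi/t$ for $\psi(r)=\log(1+r/t^2)$ and $4/t$ for $\psi(r)=\min(1,r/t^2)$. Both functions are subadditive, so

$$\mathbb E\log\big(1+\xi_m(0)/t^2\big)\le\frac{2\pi Bg}{t},\qquad\mathbb E\min\big(1,\xi_m(0)/t^2\big)\le\frac{4Bg}{t}. \tag{A2}$$

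Both are also concave. Jensen's inequality in each initial basis state, followed by subadditivity, gives

$$\mathrm{Tr}\,\psi(V^2)\le\sum_m\psi\big(v_m(0)^2+\xi_m(0)\big)\le\sum_m\Big[\psi\big(v_m(0)^2\big)+\psi\big(\xi_m(0)\big)\Big]. \tag{A3}$$

In both cases $\psi(v^2)\le|v|/t$. Equations (A2) and (A3) now imply (11).

## Appendix B: Derivation of the Entropy Bound at Weak Coupling

Let $f$ be admissible, let $q$ be regular with the same $R$, and let $|\lambda|\ge\lambda_0$. The constants below depend only on $q$, $B$ and $\lambda_0$. Put $w_m(\lambda)=(y_m,v_m)$ and $W(v)=\log(1+v^2)$. Define the truncated potential energy

$$\Pi(\lambda)=\sum_m\min\big(1,(1+\lambda^2)\xi_m(\lambda)\big)\le N .$$

Write $\mathcal D=D(F_N\|G_\lambda)$. Lemma 2 reads

$$\mathcal D=ND(f\|q)+\mathbb E\sum_m\big[\Phi(w_m(\lambda))-\Phi(w_m(0))\big]+\kappa\,\mathbb E\sum_m\big[W(v_m(\lambda))-W(v_m(0))\big]. \tag{B1}$$

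*Bounding the entropy by the energy.* Suppose that a Hermitian matrix $Q$ has mean $\bar Q$ and variance $\tau$ in a unit vector $u$. Taylor's formula, whose linear term averages to zero, gives

$$|\langle u|\varphi(Q)|u\rangle-\varphi(\bar Q)|\le\tfrac12\|\varphi''\|_\infty\,\tau . \tag{B2}$$

Take $Q=k_1H_0+k_2V$ and $\varphi(t)=e^{it}$. In the state $|m\rangle$ the mean is $k\cdot w_m$, and the variance is $(k_2-\lambda k_1)^2\xi_m\le|k|^2(1+\lambda^2)\xi_m$. The left side of (B2) is also at most $2$. Summing over $m$,

$$\Big|\mathrm{Tr}\,e^{iQ}-\sum_me^{ik\cdot w_m(\lambda)}\Big|\le2(1+|k|^2)\,\Pi(\lambda).$$

The same bound holds at $\lambda=0$, with the same trace. Subtracting and integrating against $\mu$ gives

$$\Big|\sum_m\big[\Phi(w_m(\lambda))-\Phi(w_m(0))\big]\Big|\le2\|\Phi\|_*\big(\Pi(\lambda)+\Pi(0)\big). \tag{B3}$$

Next apply (B2) with $Q=V$ and $\varphi=W$, for which $\|W''\|_\infty=2$. Together with (A3), this gives

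$$
\begin{aligned}
\sum_mW(v_m(\lambda))&\le\mathrm{Tr}\,W(V)+\sum_m\xi_m(\lambda)\\
&\le\sum_mW(v_m(0))+\sum_m\log(1+\xi_m(0))+\sum_m\xi_m(\lambda).
\end{aligned}\tag{B4}
$$

By (4), $\sum_m\xi_m(\lambda)\le\max(1,R^2/\lambda_0^2)\,\Pi(\lambda)$. Insert (B3) and (B4) in (B1), and use (A2) for the terms at $\lambda=0$. We obtain

$$\mathcal D\le ND(f\|q)+C_1\,\mathbb E\Pi(\lambda)+C_2\,gN . \tag{B5}$$

In particular, $\mathcal D$ is finite.

*Bounding the energy by the entropy.* Under $G_\lambda$ all positions and couplings are independent. Each position has density

$$\int q(x-\lambda v,v)\,dv\le e^{\|\Phi\|_\infty}\min(\pi,2R/|\lambda|).$$

Hence $\tilde x_m=x_m/\sqrt{1+\lambda^2}$ has density at most $B_q=e^{\|\Phi\|_\infty}(\pi+2R)$, for every $\lambda$.

Put $t_{mn}=|l_{mn}|^2/(\tilde x_m-\tilde x_n)^2$. Then $\Pi\le\sum_m\eta_m^-+\sum_m\eta_m^+$, where

$$\eta_m^-=\min\Big(1,\sum_{n<m}t_{mn}\Big),\qquad\eta_m^+=\min\Big(1,\sum_{n>m}t_{mn}\Big).$$

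Reveal the blocks $(z_m,(l_{nm})_{n<m})$ in increasing order of $m$. The variable $\eta_m^-\in[0,1]$ is determined by the first $m$ blocks. By (A1), its mean given the first $m-1$ blocks is at most $4B_qg$. For $\theta>0$, convexity then bounds the conditional mean of $e^{2\theta\eta_m^-}$ by $1+4B_qg\,e^{2\theta}$. Therefore

$$\log\int e^{2\theta\sum_m\eta_m^-}\,G_\lambda\le4B_qe^{2\theta}gN .$$

Reversing the order gives the same bound for $\eta_m^+$. By the Cauchy–Schwarz inequality, $\log\int e^{\theta\Pi}G_\lambda\le4B_qe^{2\theta}gN$. Equation (8) with $Z=\theta\Pi$ and $\theta=2C_1$ yields

$$2C_1\,\mathbb E\Pi(\lambda)\le\mathcal D+C_3\,gN . \tag{B6}$$

*Conclusion.* Substitute (B6) in (B5) and move $\mathcal D/2$ to the left:

$$\mathcal D\le N\big(2D(f\|q)+C_0\,g\big),\qquad C_0=2C_2+C_3. \tag{B7}$$

By (7) and Lemma 1,

$$D(F_s\|q_\lambda^{\otimes s}h_s)\le\frac sN\,\mathcal D,\qquad\mathcal E_s\le\frac{s(s-1)}{N(N-1)}\,\mathcal D . \tag{B8}$$

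For regular $f$ we take $q=f$. This proves (17) and the upper bound in (18).

## Appendix C: The Lower Bound at Weak Coupling

Let $f$ be regular, $g\le1$ and $|\lambda|\ge\lambda_0$. Then $M\le a\le a_1$ for a constant $a_1$. We apply (14) with $J\ge N$ cells.

The position marginal of $f_\lambda$ is

$$\rho_\lambda(x)=\frac1{|\lambda|}\int_{-R}^Rf\Big(y,\frac{x-y}\lambda\Big)\,dy .$$

For $x\in I$, the second argument is at most $5a_1$ in modulus, so $f$ is bounded below there. Each cell has length $9a|\lambda|/J$. It therefore has $\rho_\lambda$-mass at least $b/J$, for a constant $b\in(0,1]$.

Let $U_m$ be the union of the cells occupied by $x_1,\dots,x_{m-1}$. Then $Y=\sum_m\mathbf 1(x_m\in U_m)$. The set $U_m$ contains at least $\#\{n<m:x_n\in I\}-Y$ cells. By (13),

$$\mathbb E\rho_\lambda(U_m)\ge\frac bJ\Big(\frac34(m-1)-\mathbb EY\Big).$$

Let $\delta_m$ be the mean relative entropy, with respect to $f_\lambda$, of the law of $z_m$ given $z_1,\dots,z_{m-1}$. The chain rule, (7) and (B7) give $\sum_m\delta_m\le C_0gN$. Apply (8) conditionally, with $Z=-\mathbf 1_{U_m}$. Since $1-e^{-1}\ge\frac12$,

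$$\mathbb P(x_m\in U_m)\ge\tfrac12\,\mathbb E\rho_\lambda(U_m)-\delta_m .$$

Sum over $m$, and use $bN/J\le1$ and $N-1\ge N/2$:

$$\frac32\,\mathbb EY\ge\frac{3bN^2}{32J}-C_0gN . \tag{C1}$$

Fix $K\ge1$ with $3bK/64\ge C_0+\frac32$. For $g\le1/K$ choose $J=\lceil N/(Kg)\rceil$, so that $N\le J\le2N/(Kg)$. Then (C1) gives $\mathbb EY\ge gN$, and (14) becomes

$$\mathcal E_s\ge g\,\frac{s(s-1)}{N-1}\,\mathbb P(|\zeta|>9Ra_1K).$$

For $1/K\le g\le1$, the lower bound in (18) follows from Theorem 1. This completes the proof of Theorem 2.

## Appendix D: The Threshold for Free Streaming

*Proof of Theorem 3(i).* We first approximate $f$ in entropy by regular densities. Let $q_0\propto(1+v^2)^{-2}$ be a probability density on the strip. Choose smooth compactly supported functions $u_j$ with $0\le u_j\le\|f\|_\infty$ and $u_j\to f$ in $L^1$ and almost everywhere.

For $\delta>0$, the normalised restriction $q^{(j)}$ of $u_j+\delta q_0$ to the strip is regular. Since $\int f|\log q_0|<\infty$, dominated convergence gives

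$$D(f\|q^{(j)})\to\int f\log\frac f{f+\delta q_0}+\log(1+\delta)<\delta .$$

Fix a regular $q$ with $D(f\|q)\le\delta$. Equations (B7), (B8) and Pinsker's inequality give

$$\|F_s-f_\lambda^{\otimes s}h_s\|_1\le\sqrt{2s(2\delta+C_0g)}+\sqrt{2s\delta},$$

uniformly in $N$ and $|\lambda|\ge\lambda_0$. Let $g\to0$ and then $\delta\to0$. ∎

*Proof of Theorem 3(ii).* We show that close pairs give the spectrum of $V$ a heavier tail than the velocity distribution of $f$. Work in the initial basis $e_n$. Let $T=K(1+g)$ with $K\ge1$, and let $\Gamma$ be the spectral projection of $V$ onto $[-T,T]$. For $n\ge2$ put

$$r_n^2=\sum_{k\ne1}|V_{kn}|^2,\qquad A_n=\{|V_{1n}|\ge4T,\ r_n\le T\}.$$

Since $\|Ve_n-V_{1n}e_1\|=r_n$ and $\|\Gamma V\|\le T$, we have $|V_{1n}|\,\|\Gamma e_1\|\le T+r_n$. Thus $\|\Gamma e_1\|^2\le\frac14$ on $A_n$. By symmetry of the labels,

$$\frac1N\,\mathbb E\,\#\{m:|p_m|>T\}=1-\mathbb E\|\Gamma e_1\|^2\ge\frac34\,\mathbb P\Big(\bigcup_{n\ge2}A_n\Big). \tag{D1}$$

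We need three estimates, in which the constants depend only on $f$.

First, the density of $x_1(0)-x_n(0)$ is the autocorrelation of a bounded density, so it is continuous and positive at zero. As $\sigma/T\le1$,

$$\mathbb P(|V_{1n}|\ge4T)\ge c\,\sigma/T .$$

Second, $r_n$ does not depend on $x_1(0)$ or $l_{1n}(0)$. Integrating over these two variables first, and then using (A2) to bound $\mathbb P(r_n>T)$, gives

$$\mathbb P(|V_{1n}|\ge4T,\ r_n>T)\le\frac{B\sigma}{2T}\cdot\frac{M+4Bg}T .$$

Third, conditioning on $x_1(0)$ gives $\mathbb P(A_n\cap A_{n'})\le(B\sigma/2T)^2$ for $n\ne n'$.

Bonferroni's inequality and (D1) now yield

$$\frac1N\,\mathbb E\,\#\{m:|p_m|>T\}\ge\frac g{1+g}\Big(\frac {c'}K-\frac {C'}{K^2}\Big).$$

Pass to a subsequence on which $g\ge g_0>0$. By (5), there is $c''>0$ such that, for all sufficiently large $K$ and every $N$ in the subsequence,

$$\mathbb P\big(|x_1|\ge|\lambda|K(1+g)-R\big)\ge c''/K . \tag{D2}$$

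Under $f_\lambda$, the closed set $|x|\ge|\lambda|K-R$ has mass at most $\int_{|v|\ge K-2R/|\lambda|}f$. This is $o(1/K)$ because $M<\infty$. For large $K$, Eq. (D2) therefore excludes weak convergence. If $g\to\infty$, Eq. (D2) with $K$ fixed excludes tightness. ∎
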